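\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\amin}{a_{\min}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}

\title{Tropical realizability in unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ranganathan proved that the realizable tropical curves of fixed genus and contact orders form a closed polyhedral set. We study what remains of this theorem when the bounds are removed. First, realizability passes to limits in every dimension and characteristic, with no bound on degree or genus. Second, it can be tested on a ball whose radius is linear in the size of the tropical variety. Third, the pieces of parametrized tropical curves that occur in realizable curves of arbitrary degree and genus still form a polyhedral set. Finally, polyhedrality fails for surfaces. The realizability loci of one-parameter linear families of tropical surfaces in a half-space are exactly the effectively closed subsets of the interval.
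\end{abstract}

\maketitle

\section{Introduction}

The tropical lifting problem asks which balanced polyhedral complexes come from algebraic varieties. Explicit answers are rare, and the most general results describe only the shape of the set of complexes that lift. For parametrized curves of fixed genus and contact orders in equicharacteristic zero, Ranganathan showed that a limit of realizable curves is realizable and that the realizable locus is polyhedral~\cite[Theorems A and D]{R}. His proof uses the properness of a moduli space of logarithmic stable maps, so it does not apply to sequences whose degree grows. For example, it leaves open whether a non-realizable curve can be repaired by adding legs and cycles arbitrarily far from the origin.

We show that it cannot, and that the same holds in every dimension. Once the degree is unbounded, the two halves of Ranganathan's theorem behave differently. Closedness always survives. Polyhedrality survives for parametrized curves, while for surfaces the realizable locus can be a Cantor set.

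\subsection{Statement of results}
By a \emph{valued field} we mean a complete, algebraically closed non-archimedean field with value group $\RR$. We fix one, $K$, of arbitrary characteristic and residue characteristic. Realizations may be defined over any valued field extending $K$.

Let $0<d<n$. A \emph{tropical $d$-cycle} in an open set $U\subset\RR^n$ is a locally finite balanced polyhedral complex of pure dimension $d$, with rational slopes and positive integer weights. It is \emph{finite} if finitely many cells suffice. It is \emph{analytically realizable} if it is the tropicalization of an effective analytic cycle in $\trop^{-1}(U)\subset(\Gm^n)^{\mathrm{an}}$, and \emph{realizable} if it is the restriction to $U$ of the tropicalization of an effective algebraic cycle in $\Gm^n$. We write $X_k\to X$ if the mass measures of Section~\ref{sec:mass} converge against compactly supported continuous functions on $U$. This condition places no bound on the degree or topology of the $X_k$.

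\begin{maintheorem}\label{A}
Let $X_k\to X$ be tropical $d$-cycles in $U$. If every $X_k$ is analytically realizable, then so is $X$. If moreover $U=\RR^n$ and $X$ is finite, then $X$ is realizable, and on any given bounded set $X_k$ coincides, for large $k$, with a realizable cycle of the same degree as $X$.
\end{maintheorem}

Here the \emph{degree} of a finite cycle in $\RR^n$ is the sum of the degrees of its coordinate projections to $\RR^d$. The next result is a uniform version of the statement that distant changes cannot remove an obstruction.

\begin{maintheorem}\label{B}
For all $n$ and $\delta$ there is a constant $c=c(K,n,\delta)$ with the following property. Let $X$ be a finite tropical cycle in $\RR^n$ of degree at most $\delta$, and suppose the affine span of each maximal cell meets the ball of radius $\rho\geq1$ about the origin. Then $X$ is realizable if and only if it is analytically realizable on the open ball of radius $c\rho$.
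\end{maintheorem}

We turn to parametrized curves. Fix $g\geq 0$ and $e\geq1$ with $2g-2+e>0$, and contact orders $c_1,\dots,c_e\in\ZZ^n$ with sum zero. A curve $\Gamma\in M_{g,e}^{\trop}$ carries, up to translation, at most one balanced map to $\RR^n$ with integer slopes and with slope $c_i$ on the $i$th leg. For $\lambda\in(0,\infty]^e$, let $\Gamma_\lambda$ be obtained by cutting the $i$th leg down to $[0,\lambda_i)$. We call $(\Gamma,\lambda)$ \emph{extendable} if this map exists and $\Gamma_\lambda\to\RR^n$ is isomorphic, preserving lengths and vertex genera, to an open subset of a realizable parametrized tropical curve of any genus and degree. When all $\lambda_i=\infty$, this is ordinary realizability.

\begin{maintheorem}\label{C}
The extendable locus is closed in $M_{g,e}^{\trop}\times(0,\infty]^e$. For each combinatorial type and each choice of which $\lambda_i$ are infinite, it is cut out by a finite union of polyhedra with rational slopes. The ambient realizable curve can always be taken to have genus $g$ and coordinate functions of degree at most $eN$, where $N=2(g+e)+\max|c_{ij}|$.
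\end{maintheorem}

Thus a parametrized curve is realizable as soon as longer and longer truncations of nearby curves occur inside realizable ones. The case $\lambda=(\infty,\dots,\infty)$ recovers the closedness and polyhedrality statements of~\cite{R}, in every characteristic.

One would like a polyhedrality theorem in the generality of Theorem~\ref{A}. There is none, and we can say exactly which loci occur. Let $U$ be an open polyhedron defined over $\QQ$. A \emph{linear family} $(X_\theta)_{\theta\in[0,1]}$ in $U$ consists of the slices of a finite tropical cycle in $U\times J$, defined over $\QQ$, all of whose cells map onto the open interval $J\supset[0,1]$. In particular, its combinatorial type is constant. A subset of $[0,1]$ is \emph{effectively closed} if it is obtained by removing a computably enumerable collection of open intervals with rational endpoints.

\begin{maintheorem}\label{D}
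Suppose $K$ contains $\CC$ with the trivial valuation. For $\Omega\subset[0,1]$, the following are equivalent.
\begin{enumerate}
\item The set $\Omega$ is effectively closed.
\item There is a linear family of tropical cycles such that $X_\theta$ is analytically realizable exactly when $\theta\in\Omega$.
\item There is such a family of tropical surfaces in an open half-space, with all weights equal to $1$, in which $X_\theta$ is also a limit of realizable surfaces exactly when $\theta\in\Omega$.
\end{enumerate}
\end{maintheorem}

For instance, $\Omega$ may be the middle-thirds Cantor set, or the single point $\pi/4$. It may also consist of $0$ and the numbers $2^{-k}$ for which the $k$th Turing machine does not halt. Membership in the closure of the realizable surfaces in a half-space is therefore undecidable.

\subsection{Further discussion}
Yu proved compactness and polyhedrality for stable maps of bounded degree and genus to non-archimedean targets~\cite{Yu}. Realization spaces of higher dimensional complexes, again in fixed degree, were constructed by Katz--Payne and Katz~\cite{KP,Katz}. Explicit criteria for curves begin with Speyer's well-spacedness condition~\cite{Sp}. For genus one see Ranganathan--Santos-Parker--Wise and Cela--Koyama~\cite{RSW,CK}, and for genus two see Lam--Ng--Ranganathan~\cite{LNR}. Truncated curves appear in~\cite{Sp} as partial zero tension curves. Theorem~\ref{C} is also related to the lifting theorem of Baker and Rabinoff~\cite{BR}, in which extra zeros and poles may be placed anywhere on the curve.

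Theorem~\ref{A} is a tropical counterpart of Bishop's theorem on limits of complex analytic sets~\cite{Bis}, and its proof follows the classical plan of passing to the limit in the symmetric functions of a branched cover. For a constant sequence, its algebraicity statement follows from a theorem of Mikami~\cite{Mik}. The use of ultraproducts to turn approximate solutions into exact ones comes from~\cite{BDLD}.

Theorem~\ref{D} uses two familiar devices. One is the simulation of machines by affine maps~\cite{KCG}. The other is von Staudt's encoding of equations by points and lines, which underlies Mn\"ev's theorem and its tropical applications~\cite{Mn,KP,Car}. In bounded degree the second device yields only polyhedral loci. The additional ingredient is a finite system of equations on a disc whose solutions must perform infinitely many steps of a computation as they approach the boundary. It is modelled on the recurrences in Hirzebruch's resolution of cusp singularities~\cite{Hir}.

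Two questions remain open here. Our proof of Theorem~\ref{B} gives no explicit constant. Also, Theorem~\ref{C} fixes the genus of the truncated piece, and we do not know whether polyhedrality holds for unparametrized curves with multiple edges, where that genus can be unbounded.

\subsection*{Prerequisites}
We use Berkovich spaces~\cite{Ber} and the structure theory of non-archimedean curves~\cite{BL,BPR13,BPR16}. We also use Robinson's theorem that algebraically closed, nontrivially valued fields admit effective quantifier elimination~\cite{Rob}. In particular, the valuations of the points of a definable set form a finite Boolean combination of polyhedra with rational slopes.

\section{Tropicalization for cycles and their limits}

\subsection{Analytic cycles and norm forms}
Write $T=\Gm^n$, and write $T_U$ for the preimage of a set $U$ under the tropicalization map of a torus. An \emph{analytic $d$-cycle} $Z$ over $U$ is a locally finite positive integer combination of reduced irreducible closed analytic subspaces of $T_U$ of dimension $d$. Its tropicalization $X$ is a tropical $d$-cycle; see~\cite[Theorem 5.6]{Gub}, \cite[Th\'eor\`eme 3.6.1]{CLD} and~\cite{GJR}. The weights $m_\sigma$ are characterized as follows. Let $\sigma$ be a maximal cell with tangent lattice $N_\sigma$, let $\pi:\ZZ^n\to\ZZ^d$ be a homomorphism, and put $i_\sigma=[\ZZ^d:\pi(N_\sigma)]$, with $i_\sigma=0$ if the index is infinite. If $i_\sigma\neq0$, the monomial map $\pi$ induces a finite map with
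\begin{equation}\label{weight}
\deg\big(Z\cap T_{\sigma^\circ}\to T_{\pi(\sigma^\circ)}\big)=m_\sigma i_\sigma .
\end{equation}

Now let $\pi$ be surjective. Choose coordinates $(x,y)$ on $T=\Gm^d\times\Gm^{n-d}$ with $\pi(x,y)=x$, and let $(\xi,\eta)$ be their valuations. An open box $V\times V'\subset U$ is a \emph{chart} if $X\cap(V\times V')$ lies in $V\times V''$ for some compact $V''\subset V'$. Over a chart the map $Z\to T_V$ is proper. Its fibers are compact analytic subsets of a torus, so it is finite, of some degree $\delta$. Put
\[
\Lambda(y)=S_0+\sum_j\big(S_jy_j+S_{-j}y_j^{-1}\big),
\]
where the $S_j$ are indeterminates. The \emph{norm form} $F$ of $Z$ is the norm of $\Lambda(y)$ along this map, taken multiplicatively in the cycle. Since $T_V$ is normal, its coefficients are analytic functions on $T_V$. At a classical point $b$ we have $F(b)=\prod_{i=1}^\delta\Lambda(y^{(i)})$, where $(b,y^{(i)})$ runs over the points of $Z$ above $b$, repeated according to local degree. We call this multiset the \emph{fiber} of $Z$ over $b$. The fibers determine $Z$.

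\begin{lemma}\label{lem:norm}
Let $A$ be either the ring of Laurent polynomials in $x$ over a valued field, or the affinoid algebra of $T_P$ for a closed $d$-dimensional box $P$. Let $L$ be its fraction field. Suppose $F\in A[S]$ is a product of forms $\Lambda(y^{(i)})$ over an algebraic closure of $L$. In positive characteristic, assume also that $F=\det\Lambda(Y)$ for commuting invertible matrices $Y_j$ over a separable extension $L'/L$. Then $F$ is the norm form of a unique effective cycle finite over $A$.
\end{lemma}

\begin{proof}
Conjugate points $y^{(i)}$ occur with equal multiplicity. Each conjugacy class is a closed point $z$ of $\mathbb G^{n-d}_{m,L}$ whose coordinates and their inverses are integral over $A$, so its closure is finite over $A$. The norm form of $z$ is the product of the $\Lambda(y^{(i)})$ over the class, raised to the inseparable degree of $z$. It remains to see that this degree divides the multiplicity in $F$. Over $L'$, the form $F$ is the norm form of the support cycle of the module defined by the $Y_j$. Since $z\otimes_LL'$ is reduced, each of its points has the same inseparable degree over $L'$ as $z$ has over $L$.
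\end{proof}

\subsection{Mass}\label{sec:mass}
Let $v_\sigma\geq 1$ be the Euclidean covolume of $N_\sigma$. The \emph{mass measure} $\|X\|$ is $m_\sigma v_\sigma$ times the $d$-dimensional Euclidean volume on each maximal cell $\sigma$. With this normalization, balancing says that $X$ is a stationary varifold: the integral against $\|X\|$ of the tangential divergence of any compactly supported vector field vanishes. The monotonicity formula~\cite[\S17]{Sim} therefore gives
\begin{equation}\label{mono}
\|X\|(B(p,r))\geq m_\sigma v_\sigma\,\omega_dr^d\qquad\text{if } p\in\sigma \text{ and } B(p,r)\subset U,
\end{equation}
where $\omega_d$ is the volume of the unit $d$-ball. On a chart of degree $\delta$, formula~\eqref{weight} and a change of variables give, for every test function $\psi$ on $V$,
\begin{equation}\label{area}
\delta\int_V\psi=\int_{V\times V'}(\psi\circ\pi)\,(i_\sigma/v_\sigma)^2\,d\|X\|.
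\end{equation}

Fix a nonprincipal ultrafilter on the indices $k$; the phrase \emph{almost all} refers to it. Let $X_k=\trop(Z_k)$ be a sequence of tropicalizations. A bounded box is a \emph{uniform chart} if it is a chart for almost all $k$, with $V''$ and the degree independent of $k$.

\begin{lemma}\label{lem:mass}
Suppose $X_k\to X$ in $U$, with $X$ finite. There is a surjection $\pi$ with the following properties.
\begin{enumerate}
\item A compact subset of $U$ disjoint from $X$ is disjoint from $X_k$ for large $k$.
\item The map $\pi$ is injective on the cells of $X$ and, for large $k$, on the cells of $X_k$ that meet a given compact set.
\item Every bounded box with closure in $U$ and with $X\cap(\overline V\times\partial V')=\emptyset$ is a uniform chart. Such boxes cover $U$.
\item If such a box meets $X$ only in the interior of one maximal cell $\sigma$, and does meet it, then its degree is $m_\sigma i_\sigma$.
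\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from~\eqref{mono}. Put $C=\sum m_\sigma v_\sigma$, summed over the maximal cells of $X$. A closed ball of radius $2r$ has $\|X\|$-measure at most $C\omega_d(2r)^d$. Cover a given compact set by finitely many balls of small radius $r$. By~\eqref{mono}, for large $k$ every maximal cell of $X_k$ meeting it has covolume at most $2^dC+1$. Only finitely many sublattices satisfy this bound, and we choose $\pi$ injective on all of them. This proves (2). Part (3) follows from (1) and~\eqref{area}, which bounds the degree. The boxes cover $U$ because $\pi$ has finite fibers on $X$.

For (4), let $h$ be an affine function vanishing on $\sigma$ and let $\varphi$ be a test function on the box. Apply stationarity to the vector field $\varphi^2h\nabla h$ and use the Cauchy--Schwarz inequality. Writing $\nabla^{X_k}$ for the tangential gradient, we get
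\[
\int\varphi^2|\nabla^{X_k}h|^2\,d\|X_k\|\leq4\int h^2|\nabla\varphi|^2\,d\|X_k\|\longrightarrow0 .
\]
There are only finitely many directions, so the mass of the cells not parallel to $\sigma$ tends to zero locally in the box. Now pass to the limit in~\eqref{area}.
\end{proof}

\subsection{The limit cycle}
Let $Z_k$ be defined over a valued field $K_k\supset K$ whose valuation restricts to $\epsilon_k\val$ on $K$, where $0<\epsilon_k\leq1$. Only the proof of Theorem~\ref{B} needs $\epsilon_k\neq1$. In the ultraproduct $K^*$ of the $K_k$, the sequences whose valuations are bounded below form a valuation ring $\mathscr O\supset K$. Its residue field $\widehat K$ is a valued field for the ultralimit of the valuations. We call the class of a sequence in $\widehat K$ its \emph{limit}. The points of $T(\widehat K)$ are the limits of the sequences of classical points with bounded tropicalization.

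\begin{proposition}\label{prop:limit}
If $U$ is covered by uniform charts for one projection $\pi$, there is an analytic cycle $Z_\infty$ over $U$, defined over $\widehat K$, with the following property. On each uniform chart, the fiber of $Z_\infty$ over $\lim b_k$ is the limit of the fibers of $Z_k$ over $b_k$.
\end{proposition}

\begin{proof}
Work on one uniform chart. The coefficients of the norm forms $F_k$ have valuation at least $-C$ on $T_V$, for some constant $C$. Their Laurent coefficients therefore satisfy $\val c_\alpha+\langle\alpha,\xi\rangle\geq-C$ for all $\xi\in V$. Taking limits term by term gives a form $F_\infty$ with coefficients analytic on $T_V$. The series converge uniformly in $k$ over compact subsets of $V$, so $F_\infty(\lim b_k)=\lim F_k(b_k)$.

We check the hypotheses of Lemma~\ref{lem:norm} over a closed box $P\subset V$. Choose $\xi$ in its interior. Let $H_k$ be the completed residue field of $\mathbb G^d_{m,K_k}$ at the Gauss point over $\xi$. Form $\widehat H$ from the $H_k$ as $\widehat K$ was formed from the $K_k$. This complete field induces the Gauss valuation on $\widehat K[x^{\pm1}]$, so it contains both rings $A$ of the lemma.

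Over $H_k$, the form $F_k$ is the determinant of $\Lambda(y)$ on a direct sum of finite extensions of $H_k$, namely the residue fields of the points of $Z_k$ above the Gauss point, with suitable multiplicities. The operators $y_j^{\pm1}$ have uniformly bounded norm. A finite-dimensional normed space over $H_k$ has a basis that is orthonormal up to a factor of $2$. In such bases their matrices have bounded entries. The limits are commuting invertible matrices $Y_j$ over $\widehat H$ with $F_\infty=\det\Lambda(Y)$. In particular $F_\infty$ factors as required.

In characteristic $p$, the coordinates $x_1,\dots,x_d$ form a $p$-basis of the fraction field $L$ of $A$. The derivations $x_j\,\partial/\partial x_j$ do not decrease valuations on $H_k$, so they act on $\widehat H$. Hence the $x_j$ remain $p$-independent in $\widehat H$, and $\widehat H/L$ is separable.

Lemma~\ref{lem:norm} now gives a cycle over each $P$, and by uniqueness over $V$. Its fibers are as stated. This description does not depend on the chart, so the cycles agree on overlaps.
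\end{proof}

\subsection{Algebraization}
In this subsection $|\cdot|$ is the maximum norm.

\begin{proposition}\label{prop:alg}
Let $C>0$. Suppose that, for every $r>0$, the box $B_r=\{|\xi|<r,\ |\eta|<2C(1+r)\}$ is a uniform chart, and that for almost all $k$ the cycle $X_k\cap B_r$ lies in $\{|\eta|\leq C(1+|\xi|)\}$ and $\pi$ is injective on its cells. Then $Z_\infty$ is algebraic. Moreover, for almost all $k$ there are algebraic cycles $Z'_k$ over $K_k$ whose tropicalizations $X'_k$ have the following properties.
\begin{enumerate}
\item On any given bounded set, $X'_k=X_k$ for almost all $k$.
\item The degree of $X'_k$ equals that of $\trop(Z_\infty)$.
\item The affine spans of the maximal cells of $X'_k$ have directions in a fixed finite set and meet a fixed ball.
\end{enumerate}
\end{proposition}

\begin{proof}
The form $F_\infty$ is defined on all of $\Gm^d$, and its coefficients have valuation at least $-\delta C(1+|\xi|)$ over $\xi$. Letting $\xi\to\infty$ shows that they are Laurent polynomials. By Lemma~\ref{lem:norm}, the cycle $Z_\infty$ is algebraic.

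Since $K^*$ is algebraically closed, a maximal subfield of $\mathscr O$ containing $K$ maps isomorphically onto $\widehat K$. Use it to regard $\widehat K$ as a subfield of $\mathscr O$. Spread out the components of $Z_\infty$ over a finitely generated subring of $\widehat K$. After localizing this subring, all specializations are geometrically integral and finite over $\Gm^d$, have the specialized norm forms, and have the same degrees under the coordinate projections. The inclusion of the subring in $K^*$ is represented by homomorphisms to almost all $K_k$. Let $Z'_k$ be the resulting cycles. Tropicalization preserves the degrees of projections~\cite{ST,BPR16}, which gives (2).

The norm forms of $Z'_k$ and $Z_k$ have the same limit. Hence, for any sequence of classical points $b_k$ over a bounded set, their fibers can be numbered so that corresponding points have the same limit. Two sequences with the same nonzero limit in $\widehat K$ have equal valuations for almost all $k$. So the two fibers have the same tropicalization for almost all $k$. As the sequence $b_k$ was arbitrary, for almost all $k$ this holds at every classical point over the bounded set at once. The supports of $X_k$ and $X'_k$ therefore agree there, and so do the weights by~\eqref{weight}. This proves (1).

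For each set of $d+1$ coordinates, choose a nonzero Laurent polynomial in them that vanishes on $Z_\infty$, and include it in the spreading out. Its specializations have fixed support and coefficients of bounded valuation. Given a maximal cell of $X'_k$, choose $d$ coordinates that are independent on it. Together with any further coordinate, they map the cell into one of these tropical hypersurfaces. This expresses the further coordinate as an affine function of the first $d$, with linear part in a finite set and bounded constant term. Part (3) follows.
\end{proof}

\section{Proofs of lifting theorems}

\subsection{Realizability of limits: Theorem~\ref{A}}
Suppose first that $X$ is finite. Lemma~\ref{lem:mass} and Proposition~\ref{prop:limit} give a cycle $Z_\infty$ over $U$. Its classical points are the limits of points of the $Z_k$, so its tropicalization is supported on $X$ by Lemma~\ref{lem:mass}(1). The weights are those of $X$ by Lemma~\ref{lem:mass}(4) and~\eqref{weight}.

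If $U=\RR^n$, then $X$ lies in $\{|\eta|\leq C(1+|\xi|)/2\}$ for some $C$, because $\pi$ is injective on its finitely many cells. Proposition~\ref{prop:alg} applies and gives the last assertion of the theorem for almost all $k$. Since the ultrafilter was arbitrary, it holds for all large $k$.

For general $X$, exhaust $U$ by open sets $U_j$, each relatively compact in the next. On each $U_j$ the cycle $X$ is finite, so we obtain a realization. Its support consists of the limits of points of the $Z_k$ and does not depend on the projection used. These supports glue to a closed analytic set $W$. Consider the cycles over $U_{j+1}$ that are supported on $W$ and realize $X$. Their restrictions to $U_j$ form a nonempty finite set, because finitely many components meet $T_{U_j}$ and the weights of $X$ bound their multiplicities. An element of the inverse limit of these finite sets realizes $X$ over $U$.\qed

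\subsection{Proof of Theorem~\ref{B}}
If the theorem fails, there are non-realizable cycles $X_k$ as in the statement, with radii $\rho_k$, that are analytically realizable on the balls of radius $k\rho_k$. Divide the valuation of the $k$th field by $\rho_k$, so that all the affine spans meet the unit ball.

The Pl\"ucker coordinates of a lattice $N_\sigma$ are, up to sign, its indices for the coordinate projections. They are therefore at most $\delta$ in absolute value. So the directions of the cells lie in a finite set, and we choose $\pi$ injective on all of them. Then all $X_k$ lie in one region $\{|\eta|\leq C(1+|\xi|)\}$. The squares of the Pl\"ucker coordinates sum to $v_\sigma^2$, so summing the change of variables in~\eqref{area} over the coordinate projections bounds the mass of a cube of side $2r$ by $\delta(2r)^d$. By~\eqref{area}, the degree of $\pi$ on $X_k$ is bounded. Proposition~\ref{prop:alg} now gives realizable cycles $X'_k$. It suffices to show that $X'_k=X_k$ for almost all $k$.

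Let $E$ be the affine span of a maximal cell of either cycle. The other spans that meet $E$ in codimension one cut it into chambers. By balancing, the weights of $X_k$ and of $X'_k$ on $E$ are constant on a dense open subset of each chamber. The walls have directions in a fixed finite set and lie at bounded distance from the origin. By Cramer's rule, a minimal face of any chamber contains a point of bounded norm. Hence every chamber meets a fixed open ball, independent of $k$. The two cycles agree on this ball for almost all $k$, so they are equal.\qed

\subsection{Polyhedrality for curves: Theorem~\ref{C}}
Consider smooth pointed curves $(C,p_1,\dots,p_e)$ of genus $g$ with further points $q_{ijl}$, for $1\leq i\leq e$, $1\leq j\leq n$ and $1\leq l\leq N+c_{ij}$, such that
\begin{equation}\label{principal}
\sum_{i,l}q_{ijl}-N\sum_ip_i\sim0\qquad\text{for every } j.
\end{equation}
The further points may coincide with each other and with the $p_i$. The \emph{depth} of $q_{ijl}$ is the valuation at this point of a local equation for the section $p_i$ of the stable model of $(C,p_1,\dots,p_e)$. It measures how far along the $i$th leg the point retracts. Let $\mathscr R$ be the set of pairs $(\Gamma,\lambda)$ for which there is such a configuration, with $(C,p_1,\dots,p_e)$ having skeleton $\Gamma$ and with every $q_{ijl}$ of depth at least $\lambda_i$.

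The functions with divisors~\eqref{principal} have degree at most $eN$. They map $\Gamma_\lambda$ to $\RR^n$ with slope $c_i$ on the $i$th leg, and $\Gamma_\lambda$ is open in the skeleton of $C$ marked at all the points. So every pair in $\mathscr R$ is extendable, with the bounds claimed.

\emph{The set $\mathscr R$ is closed and polyhedral.} Condition~\eqref{principal} is closed in a fiber power of the universal curve over $\mathcal M_{g,e}$. Cover the corresponding fiber power over $\overline{\mathcal M}_{g,e}$ by finitely many small affine \'etale charts over $\ZZ$. On each chart, the skeleton of an integral point is a fixed graph whose edge lengths are the valuations of the node parameters, with edges of length zero contracted~\cite{ACP}. The depths are also valuations of regular functions. By properness, and since our valuation rings are strictly henselian, every configuration is an integral point of some chart. Robinson's theorem shows that the possible lengths and depths form a Boolean combination of polyhedra. They also form a closed set: they are obtained by taking the continuous image of the compact analytic space of integral points in the closure of~\eqref{principal}, and retaining the part where all edge lengths are finite. Since $[0,\infty]$ is compact, both properties pass to $\mathscr R$.

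\emph{Every extendable pair $(\Gamma,\lambda)$ lies in $\mathscr R$.} By closedness, it suffices to show that $(\Gamma,\lambda')\in\mathscr R$ whenever $0<\lambda'_i<\lambda_i$ for all $i$. Let $W$ be the preimage of $\Gamma_\lambda$ in the ambient realization. It carries units $f_1,\dots,f_n$, and its ends are annuli $\{0<\val z_i<\lambda_i\}$. Glue in the discs $\{\val z_i>0\}$. The result is a smooth proper analytic curve, hence an algebraic curve $C$. It has genus $g$, and its skeleton for the points $p_i=\{z_i=0\}$ is $\Gamma$. Put $D_i=\{\val z_i\geq\lambda'_i\}$.

Let $\mathscr C$ be the flat projective model of $C$ with reduced special fiber whose components correspond to the boundary points of the $D_i$~\cite{BL}. The special fiber consists of $e$ affine lines and one further point $o$, to which all of $C\setminus\bigcup D_i$ reduces. Its arithmetic genus is $g$, so the $\delta$-invariant of $o$ is $g+e-1$. The conductor $\mathfrak c$ therefore has colength at most $2(g+e-1)$ on the normalization.

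The complement of the sections $p_i$ in $\mathscr C$ is affine. So the rational functions with poles only at the $p_i$ are dense among the functions on the affinoid $C\setminus\bigcup\{\val z_i>\lambda'_i\}$. We may therefore replace $f_j$ by a rational function with the same valuation on this affinoid. Then $\operatorname{div}f_j+N\sum p_i$ is supported in $\bigcup D_i$ and has degree $N+c_{ij}$ in $D_i$. Its closure defines a line bundle on $\mathscr C$, whose restriction $\mathscr L$ to the special fiber has degree at least $2(g+e)$ on each component.

The sheaf $\mathfrak c\mathscr L$ is the direct image of a line bundle of nonnegative degree on each of $e$ copies of $\PP^1$, so $H^1(\mathfrak c\mathscr L)=0$. It follows that $H^1(\mathscr L)=0$ and that some section of $\mathscr L$ does not vanish at $o$. This section lifts to $\mathscr C$. The divisor of the lift consists of $N+c_{ij}$ points in each $D_i$, and these are the required points $q_{ijl}$.\qed

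\subsection{Orbits of affine maps and equations on a disc}
From now on $K$ contains $\CC$ with the trivial valuation. Let $\Phi$ be a finite set of affine maps $\RR^h\to\RR^h$ defined over $\QQ$. An \emph{orbit} is a sequence in which each term is obtained from the previous one by applying some member of $\Phi$.

\begin{lemma}\label{lem:machine}
Let $\Omega\subset[0,1]$ be effectively closed. There are $\Phi$ and $\mathbf c\in\{0,1\}^{h-1}$ such that the following hold for $\theta\in[0,1]$. If $\theta\in\Omega$, then $(\theta,\mathbf c)$ begins an infinite orbit in $[0,1]^h$. If it begins an infinite orbit in $(-1,2)^h$, then $\theta\in\Omega$.
\end{lemma}

\begin{proof}
Take a counter machine~\cite{Min} that reads binary digits one at a time. After the $k$th digit it halts if the closed dyadic interval specified so far lies in one of the first $k$ intervals removed from $[0,1]$, and otherwise it reads another digit. It runs forever exactly on the binary expansions of points of $\Omega$.

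Use as coordinates the number $\theta$, the number $2^{-A}$ for each counter $A$, the indicator $1_s$ of each state $s$, and an error term, initially $0$. Each transition out of a state $s$ defines an affine map, as follows. It sets the indicators to those of the new state. It halves or doubles $2^{-A}$ if $A$ is incremented or decremented. It replaces $\theta$ by $2\theta$ or $2\theta-1$ if the digit $0$ or $1$ is read. Finally it sets the error to $4(1-1_s)$, plus $4(1-2^{-A})$ if the transition requires $A=0$.

An illegal transition makes some coordinate at least $2$. So an infinite orbit in $(-1,2)^h$ is an infinite run. Its first coordinate stays bounded, so the digits read form an expansion of $\theta$. Conversely, the run on an expansion of $\theta\in\Omega$ stays in $[0,1]^h$.
\end{proof}

\begin{proposition}\label{prop:equations}
Given $\Phi$, there is a finite system $\mathscr E$ of polynomial equations over $\ZZ$, without constant terms, in variables $u,t,t_1,\dots,t_h$ and some others, with the following properties.
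\begin{enumerate}[(a)]
\item Let $\epsilon>0$ be rational. Suppose $\vartheta\in\QQ^h$ begins an orbit in $[-\frac12,\frac32]^h$ that is long enough in terms of $\epsilon$. Then $\mathscr E$ has a solution in $K(u)$, with all variables of positive valuation on the disc $\{\val u>\epsilon\}$, in which $t$ and $t_j$ are constants of valuations $1$ and $1+\vartheta_j$.
\item Let $\vartheta\in[0,1]^h$, and let $w$ be the valuation of the coordinate on the punctured open unit disc. Suppose $\mathscr E$ has a solution in analytic functions of nonnegative valuation on this punctured disc, with $\val u=w$, $\val t=1$ and $\val t_j=1+\vartheta_j$ everywhere. Then $\vartheta$ begins an infinite orbit in $(-1,2)^h$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $L_i(w)=2^{-i}+2^iw$ and $I_i=[\frac12\,4^{-i},\,2\cdot4^{-i}]$. Then $L_i$ is the smallest of these functions exactly on $I_i$, and
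\[
2L_{i-1}+2L_{i+1}=5L_i,\qquad 2L_{i-1}-L_i=3\cdot2^{-i}.
\]
The equations will force one step of the orbit to take place over each $I_i$ with $i\geq2$. We index orbits as $\vartheta=\vartheta^{(2)},\vartheta^{(3)},\dots$.

\medskip\noindent
\emph{Step 1: the equations.} Introduce variables $x_r$ and $y_{r,j}$, for $r\in\ZZ/7$ and $1\leq j\leq h$. Write $a_r=\val x_r$, $b_{r,j}=\val y_{r,j}$ and $\amin=\min(1,a_0,\dots,a_6)$. With new variables $z_k$ and $z'_j$, impose
\begin{equation}\label{initial}
x_k^{2^k}=u^{4^k}(t+u^{100}z_k)\quad(0\leq k\leq6),\qquad y_{2,j}^4=u^{16}(t_j+u^{100}z'_j).
\end{equation}
Call $r$ \emph{minimal} at a point if $a_r\leq a_k$ for all $k$. We want the following to hold at each point with $w\leq\frac1{16}$, for every minimal $r$ and all $j$. Here $\kappa=(2a_{r-1}-a_r)/3$.
\begin{enumerate}[(R1)]
\item $\min_ka_k<1$.
\item $a_r<a_k$ for $k\notin\{r-1,r,r+1\}$.
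\item Each of $a_{r\pm1}$, $b_{r,j}$, $b_{r+1,j}$ is less than $10a_r$.
\item $2a_{r-1}+2a_{r+1}=5a_r$.
\item $-\kappa<b_{r,j}-a_r<2\kappa$.
\item For some map $\vartheta\mapsto A\vartheta+A_0$ in $\Phi$, we have $2(b_{r+1,j}-a_{r+1})_j=A\,(b_{r,j}-a_r)_j+\kappa A_0$.
\end{enumerate}

A \emph{rule} is a finite list of pairs of polynomials $(P_l,Q_l)$. It \emph{holds} at a point if $\val P_l<\val Q_l$ for some $l$. We express (R1)--(R6) by finitely many rules. Every rule contains the pair $(t,u^{16})$, which makes it vacuous for $w>\frac1{16}$. The rule for (R1) also contains the pairs $(x_k,t)$. The other rules contain the pairs $(x_k,x_r)$ for $k\neq r$, which make them vacuous unless $r$ is minimal.

After clearing denominators, each strict inequality in (R2), (R3) and (R5) compares two monomials and contributes that pair to a rule of its own. An equality $\val P=\val P'$ of monomials is enforced by the pair $(P,P'-P)$. This handles (R4). For (R6) we use one rule for each way of selecting one of the $h$ equalities for every member of $\Phi$, and we put in it the pairs for all the selected equalities.

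Let $C$ be a large integer, to be fixed in Step 2, and let $M=36C$. For each rule, put $Q=\prod Q_l$ and let $\mathfrak j$ be the ideal generated by the $P_lQ/Q_l$ and by $t^C,x_0^C,\dots,x_6^C$. Impose the equation
\begin{equation}\label{certificate}
Q^M=\sum_Gz_G\,G,
\end{equation}
where $G$ runs over the products of $M+1$ generators of $\mathfrak j$ and the $z_G$ are new variables. The system $\mathscr E$ consists of~\eqref{initial} and~\eqref{certificate}.

\medskip\noindent
\emph{Step 2: a solution as in (b) satisfies (R1)--(R6).} By~\eqref{initial} we have $a_k\geq w$. Suppose a rule fails at some point. Then $0<w\leq\frac1{16}$, so $w\leq\amin$, and $\val Q_l\leq\val P_l$ for all $l$. If we know that $\val Q\leq C\amin$, then every generator of $\mathfrak j$ has valuation at least $\val Q$. Equation~\eqref{certificate} then gives $M\val Q\geq(M+1)\val Q$, which is impossible since $0<\val Q<\infty$.

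We obtain this bound for the rules in order. The factor $u^{16}$ contributes at most $16\amin$. If the rule for (R1) fails, then $\val t=\amin$. So (R1) holds, and in any other failing rule $a_r=\amin$. The remaining $Q_l$ has valuation at most $a_r$ for (R2), and exactly $10a_r$ for (R3). For (R4)--(R6), the remaining $P_l$ are monomials in $x_r$ and the variables bounded by (R3). Hence a constant $C$ depending only on $\Phi$ suffices.

\medskip\noindent
\emph{Step 3: proof of (b).} Let $\zeta_w$ be the Gauss point of the circle of valuation $w$. The valuations $a_k(\zeta_w)$ and $b_{k,j}(\zeta_w)$ are concave in $w$, and each is affine near any $w$ for which the function has no zero on that circle.

We claim that if $w\leq\frac1{16}$ and $r$ is minimal at $\zeta_w$, then $x_r$ has no zero on the circle. Consider the finite tree spanned by $\zeta_w$ and the zeros of the $x_k$ on the circle, rooted at $\zeta_w$. Subdivide it so that on each edge all $a_k$ are affine and some index is minimal throughout. The slope of $a_k$ away from the root is the number of zeros of $x_k$ beyond the edge. Suppose that $r$ is minimal at a vertex and $x_r$ has a zero beyond it. Take the edge toward this zero, and let $r'$ be minimal on it. By (R2) we have $r'\in\{r-1,r,r+1\}$. By (R4) for $r'$, the slope of $a_{r'}$ is positive. By (R1) the edge has finite length. At its far end, $r'$ is minimal and $x_{r'}$ has a zero beyond it. This cannot continue forever in a finite tree, so the claim holds. Since the other $a_k$ only increase away from $\zeta_w$, the index $r$ is then minimal on the entire circle.

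Consequently $a_r$ is affine on any interval in $(0,\frac1{16}]$ where $r$ is minimal. The concave functions $a_{r\pm1}$ have affine sum there by (R4), so they are affine too.

We show by induction that $i$ is minimal over $I_i$, with $a_{i+k}=L_{i+k}$ there for $|k|\leq1$. For $i=2$ this follows from~\eqref{initial}. Suppose it holds for $i-1$. At the upper endpoint of $I_i$, the minimal indices are exactly $i-1$ and $i$, by (R2). By the claim, $a_{i-1}$ and $a_i$ remain affine just below this endpoint. There $i$ is the only minimal index, and (R4) gives $a_{i+1}=L_{i+1}$. The three equalities persist as long as $i$ is minimal. By (R2), this can end only at a tie with $i\pm1$, hence at the lower endpoint of $I_i$.

Put $I'_i=I_i\cap(0,\frac1{16}]$. By (R3), the functions $y_{i,j}$ and $y_{i+1,j}$ have no zeros on the annulus over $I'_i$. So
\[
\vartheta^{(i+1)}:=2^{i+1}(b_{i+1,j}-L_{i+1})_j
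\]
is an affine function of $w$ on $I'_i\cup I'_{i+1}$. By~\eqref{initial}, the corresponding vector $\vartheta^{(2)}$ equals $\vartheta$ on $I'_2$. Suppose $\vartheta^{(i)}$ is constant on $I'_i$. There $\kappa=2^{-i}$, so (R6) says that $\vartheta^{(i+1)}$ takes values in the finite set $\Phi(\vartheta^{(i)})$. It is therefore constant on $I'_i\cup I'_{i+1}$. We obtain an infinite orbit, which lies in $(-1,2)^h$ by (R5).

\medskip\noindent
\emph{Step 4: proof of (a).} Choose $t\in K$ of valuation $1$, with compatible roots, and put $t_j=t^{1+\vartheta_j}$. Take $i_0\geq6$ with $4^{2-i_0}<\epsilon$, and suppose the orbit is given up to index $i_0$. Set
\[
\mu_i=t^{2^{-i}}u^{2^i},\qquad x_r=\sum_{\substack{0\leq i\leq i_0\\ i\equiv r}}\mu_i,\qquad y_{r,j}=\sum_{\substack{2\leq i\leq i_0\\ i\equiv r}}t^{2^{-i}\vartheta^{(i)}_j}\mu_i .
\]
Equations~\eqref{initial} hold with polynomials $z_k,z'_j$ divisible by $u$. We claim that wherever $w=\val u>\epsilon$, every rule holds \emph{with margin}, meaning that $\val Q_l\geq\val P_l+\amin/12$ for some $l$.

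The pair $(t,u^{16})$ gives this unless $w<\frac{13}{192}$. So write $w=4^{-i}s$, with $2\leq i\leq i_0-2$ and $\frac12\leq s\leq2$, and with $s<\frac{13}{12}$ if $i=2$. Then $\amin=L_i\leq\frac34$, which settles (R1). Now measure valuations in units of $2^{-i}$. We have
\[
L_{i+k}=2^{-k}+2^ks,\qquad\amin=1+s\in[\tfrac32,3],\qquad L_{i+k}\geq\tfrac54\amin\ \text{ for }|k|\geq2 .
\]
Each term of index $i+k$ in the sums above has valuation at most $11$ if $|k|\leq2$, and at least $16$ if $|k|\geq5$. So a sum that contains a term with $|k|\leq2$ equals that term, up to a relative error of valuation at least $5\geq\amin$.

The pairs $(x_k,x_r)$ give the margin unless $a_r<\frac{13}{12}\amin$. In that case $r\equiv i'$ with $|i'-i|\leq1$. Moreover $i'\geq2$, since $i=2$ and $i'=1$ would require $s>\frac{11}7$. The margin for (R2) follows from the displayed bound and from $L_{i-1}+L_{i+1}=\frac52\amin$. The margin for (R3) follows from $10a_r\geq15$. For (R5) we have $\kappa\geq\frac12$ in our units, and both inequalities hold with room $\kappa/2\geq\amin/12$. For (R4), and for the equalities of (R6) belonging to the map that takes $\vartheta^{(i')}$ to $\vartheta^{(i'+1)}$, the dominant terms of $P$ and $P'$ are identical. So $\val(P'-P)\geq\val P+\amin$. This proves the claim.

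Choose an integer $m$ such that all these functions lie in the maximal ideal of the regular local ring
\[
R=\CC[t^{1/m},\,t^{-\epsilon}u]_{(t^{1/m},\,t^{-\epsilon}u)}.
\]
A discrete valuation dominating $R$, scaled so that $\val t=1$, has $w>\epsilon$. For each rule, the claim gives $\val Q\geq\val\mathfrak j+\amin/12$, while $\val\mathfrak j\leq C\amin$. Hence $M\val Q\geq(M+3)\val\mathfrak j$. By the valuative criterion~\cite[Theorem 6.8.3]{HS}, $Q^M$ is integral over $\mathfrak j^{M+3}$. The Brian\c con--Skoda theorem says that in a two-dimensional regular local ring, the integral closure of $\mathfrak j^{k+1}$ lies in $\mathfrak j^k$~\cite{LT}. So $Q^M\in\mathfrak j^{M+2}$, and~\eqref{certificate} has a solution with all $z_G$ in the maximal ideal of $R$. Elements of that ideal have positive valuation on the disc.
\end{proof}

\subsection{From equations to tropical curves}
Fix $t\in K$ of valuation $1$.

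\begin{proposition}\label{prop:curves}
Let $\mathscr E$ be a finite system of equations over $\ZZ$ without constant terms, and let $v_1,\dots,v_s$ be some of its variables. There are tropical curves $Y(\nu)\subset\RR^N$, for $\nu\in\RR^s_{>0}$, of one combinatorial type, with all weights $1$, with vertices that are integral affine functions of $\nu$, and with some distinguished rays. They have the following properties.
\begin{enumerate}[(a)]
\item A solution of $\mathscr E$ in elements of positive valuation, with $\val v_i=\nu_i$, gives a realization of $Y(\nu)$. It is a plane curve in $\PP^N$ whose equation and linear embedding depend polynomially on the solution.
\item A realization of $Y(\nu)$ gives a solution in elements of nonnegative valuation, with $\val v_i=\nu_i$. The solution is given by fixed Laurent polynomials in the nonzero coordinates of the points of $\PP^N$ at the ends of the distinguished rays.
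\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: elementary relations.} Replace each variable $v$ by $\gamma_v-\alpha_v-\beta_v$. Write each nontrivial equation as $\sum P_k^+=\sum P_k^-$, where the $P_k^\pm$ are nonconstant monomials and repetitions are allowed. The \emph{quantities} are all nonconstant monomials up to the largest degree that occurs and, for each equation, two new variables $\rho,\rho'$ and the partial sums
\[
\rho+P_1^++\dots+P_k^+\quad(k\geq1),\qquad\rho+\rho'+P_1^-+\dots+P_k^-\quad(k\geq0).
\]
The system is equivalent to a list of relations, each saying that one quantity is the sum or product of two quantities. The last relation for each equation says that adding $\rho'$ to the last sum of the first kind gives the last sum of the second kind.

Given a solution as in (a), take the $\alpha_v,\beta_v,\rho,\rho'$ to be fixed algebraically independent complex numbers, and put $\gamma_v=\alpha_v+\beta_v+v$. The residues of the quantities are distinct nonconstant polynomials in these numbers. So they are pairwise distinct, differ from $0$ and $1$, and do not depend on the solution.

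\medskip\noindent
\emph{Step 2: points and lines.} On a line $L\subset\PP^2$, mark $0,1,\infty$ and the quantities. By Desargues' involution theorem, the three pairs of opposite sides of a complete quadrangle with no vertex on $L$ meet $L$ in three pairs of an involution. For a sum $\xi+\eta$ we use the pairs $(\infty,\infty)$, $(\xi,\eta)$, $(0,\xi+\eta)$. For a product we use $(0,\infty)$, $(\xi,\eta)$, $(1,\xi\eta)$. For each $v\in\{v_1,\dots,v_s\}$ we also use a quadrangle for the sum $\alpha_v+\beta_v$, but we do not mark that point.

To construct a quadrangle for pairs $(P_k,P'_k)$, choose $A$ off $L$ and a third point $B$ of $AP_1$, and put $C=AP_2\cap BP'_3$ and $D=AP_3\cap BP'_2$. Points in different pairs have different residues, so the reduction is a nondegenerate quadrangle with no vertex on $L$. Move each quadrangle by a general complex collineation fixing $L$ pointwise. In the reduction, no vertex of one quadrangle then lies on a side of another. Finally, join each marked point of $L$ to a general complex point; we call this its \emph{private line}.

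Let $p_1,\dots,p_e$ be the marked points and the vertices. Let the $\ell_j$ be $L$, the sides and the private lines. Represent all of them by integral vectors with nonzero reduction. The points have distinct reductions, as do the lines. The numbers $\nu_{ij}=\val\ell_j(p_i)$ are all $0$ or $\infty$, with $s$ exceptions: the side through $\alpha_{v_k}+\beta_{v_k}$ has valuation $\nu_k$ at the point $\gamma_{v_k}$.

Conversely, suppose a matrix of rank at most $3$ has entries of valuations $\nu_{ij}$. Its columns span a free module of rank at most $3$ over the valuation ring, and each row and column contains a unit. So it is the matrix $(\ell_j(p_i))$ of some points and lines with nonzero reductions. The zeros among the $\nu_{ij}$ show that, in the reduction, the marked points of $L$ are distinct and the quadrangles are nondegenerate with no vertex on $L$. The private lines of $0$ and $\infty$ express the coordinate of each quantity as a cross-ratio, which is a Laurent monomial in unit entries of the matrix. Desargues' theorem gives all the relations, and also $\val(\gamma_{v_k}-\alpha_{v_k}-\beta_{v_k})=\nu_k$. So the matrix yields a solution as in (b).

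\medskip\noindent
\emph{Step 3: the curve.} Join each $p_i$ to two general complex points by lines $m_i$ and $m'_i$. Embed the plane in $\PP^N$ by all the forms $m_i,m'_i,\ell_j$, and consider the curve
\[
m_1\cdots m_e=t\,m'_1\cdots m'_e .
\]
Its reduction is the nodal union of the lines $m_i$. In the reduction, each point of $m_i$ other than $p_i$ lies on at most one other coordinate line. Write $[m_i],[m'_i],[\ell_j]$ for the coordinate vectors in $\RR^N=\RR^{N+1}/\RR(1,\dots,1)$. Examining the residue discs and annuli, we find that the tropicalization consists of the following pieces:
\begin{itemize}
\item the complete graph on the vertices $[m_1],\dots,[m_e]$;
\item at $[m_i]$, rays in the directions $[m_i]+[m'_k]$ for $k\neq i$, and $[\ell_j]$ for $\nu_{ij}=0$;
\item for each $i$, the path
\[
\tau\longmapsto[m_i]+\tau([m_i]+[m'_i])+\sum_j\min(\tau,\nu_{ij})[\ell_j],\qquad\tau\geq0,
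\]
with a ray in direction $[\ell_j]$ attached at $\tau=\nu_{ij}$ if $0<\nu_{ij}<\infty$.
\end{itemize}
This graph is embedded and its slopes are primitive, so all weights are $1$. Call it $Y(\nu)$, and distinguish the unbounded part of each of the $e$ paths. This proves (a).

For (b), let $C'$ be any cycle realizing $Y(\nu)$. At the vertex $[m_i]$, each coordinate other than $m_i$ occurs in exactly one outgoing direction, with coefficient $1$, and each direction contains such a coordinate. So no nonempty proper subset of these directions is balanced. The same is clear at every other point of $Y(\nu)$. In the skeleton of the normalization of $C'$, exactly one edge lies over each small segment of $Y(\nu)$, since the weights are $1$~\cite{BPR16}. By balancing, the edges over the segments at any point are attached to a single connected component of its preimage. Hence $C'$ is reduced and irreducible, of geometric genus at least $b_1(Y(\nu))=\binom{e-1}2$.

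Counting the rays that involve $[m'_1]$ shows that the closure of $C'$ has degree $e$. By Castelnuovo's bound, an irreducible nonplanar curve of degree $e\geq3$ has genus at most $(e-2)^2/4<\binom{e-1}2$. So $C'$ is planar. Let $p'_i$ be the point at the end of the $i$th distinguished ray, normalized by $m_k(p'_i)=1$ for some $k\neq i$. The matrix $(\ell_j(p'_i))$ has rank at most $3$ and valuations $\nu_{ij}$, and Step 2 applies.
\end{proof}

\subsection{Proof of Theorem~\ref{D}}
Clearly (3) implies (2).

\medskip\noindent
\emph{(1) implies (3).} Apply Lemma~\ref{lem:machine}, then Proposition~\ref{prop:equations}, then Proposition~\ref{prop:curves} to the variables $u,t,t_1,\dots,t_h$. For $\vartheta=(\theta,\mathbf c)$, put
\[
X_\theta=\bigcup_{w>0}\{w\}\times Y(w,1,1+\vartheta_1,\dots,1+\vartheta_h)\subset\RR_{>0}\times\RR^N,
\]
with all weights $1$. Each cell is swept out by an edge or vertex, and balancing follows from balancing of the curves. These surfaces form a linear family, defined for $-\frac12<\theta<\frac32$.

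Let $\theta\in\Omega$ and let $\epsilon>0$ be rational. Choose a rational $\theta'$ within $\epsilon$ of $\theta$, so close that the maps used in the orbit of $(\theta,\mathbf c)$ keep $(\theta',\mathbf c)$ in $[-\frac12,\frac32]^h$ for as long as Proposition~\ref{prop:equations}(a) requires. With Proposition~\ref{prop:curves}(a) we obtain a family of curves depending rationally on $u$. The closure of its total space is an algebraic surface in $\Gm\times\Gm^N$, whose tropicalization is $X_{\theta'}$ over $\{w>\epsilon\}$. The weights are $1$ by~\eqref{weight}, applied to $u$ and a character of slope one along the relevant edge. Letting $\epsilon\to0$ shows that $X_\theta$ is a limit of realizable surfaces. By Theorem~\ref{A}, any such limit is analytically realizable.

Conversely, let $Z$ be an analytic realization of $X_\theta$, and let $z$ be the coordinate on the first factor $\Gm$. By~\eqref{weight}, the fiber of $Z$ over a classical point $z$ of valuation $w$ has tropicalization $Y(w,1,1+\vartheta_1,\dots,1+\vartheta_h)$. Mikami's theorem says that an irreducible closed analytic subvariety of a torus is algebraic if its tropicalization is a finite union of polyhedra~\cite{Mik}. So the fiber is algebraic, and Proposition~\ref{prop:curves}(b) gives a solution of $\mathscr E$ for each $z$.

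These solutions depend analytically on $z$. To see this, put $\chi=m'_i/m_k$ with $k\neq i$. By~\eqref{weight}, the map $(z,\chi)$ identifies the part of $Z$ over the open cell swept out by the $i$th distinguished ray with a domain $\{\val z>0,\ \val\chi>\tau_i(\val z)\}$, where $\tau_i$ is affine. The functions $\ell_j/m_k$ are bounded there, so their Laurent expansions have no negative powers of $\chi$. The coefficients of $\chi^0$ are analytic in $z$, and they are the coordinates $\ell_j(p'_i)$. Proposition~\ref{prop:equations}(b) and Lemma~\ref{lem:machine} now show that $\theta\in\Omega$.

\medskip\noindent
\emph{(2) implies (1).} Choose $\pi$ injective on the cells of all the $X_\theta$. Call a bounded rational box $B=V\times V'$ with closure in $U$ \emph{admissible} for $\theta$ if $X_\theta$ misses $\overline V\times\partial V'$. This is an open condition on $\theta$. By balancing, the degree $\delta_B$ of $X_\theta\cap B$ over $V$ is locally constant in $\theta$. Both the condition and the degree are computable. Consider collections of forms $F_B$ with coefficients analytic on $T_V$, one for each admissible box, subject to two conditions.
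\begin{enumerate}[(i)]
\item At each point of $T_V$, the form $F_B$ is a product of $\delta_B$ forms $\Lambda(y)$ with $\trop(y)\in\overline{V'}$.
\item If admissible boxes $B_1,\dots,B_s\subset B$ have a common base, disjoint closures, and degrees summing to $\delta_B$, then $F_B=\prod F_{B_l}$ over that base.
\end{enumerate}
The norm forms of a realization satisfy these conditions. Conversely, given such forms, Lemma~\ref{lem:norm} produces a cycle over each box. Apply (ii) to arbitrarily small boxes around the finitely many points of $X_\theta$ above a point $\xi$. This shows that the cycles agree on overlaps and have tropicalization $X_\theta$, with the correct weights.

The products of $\delta_B$ forms $\Lambda(y)$ are the image of a finite morphism, so they form a closed subvariety, defined over $\QQ$. Thus (i) and (ii) amount to lower bounds on the valuations of all the Laurent coefficients of the $F_B$, together with polynomial identities among the Laurent series. Given the bounds, each Laurent coefficient of such an identity is a series with a computable rate of convergence. Its vanishing is equivalent to a sequence of lower bounds on the valuations of its partial sums. So analytic realizability is equivalent to the solvability of a countable list of inequalities $\val P\geq c$, where $c\in\QQ$ and $P$ is an integer polynomial in finitely many unknown coefficients. These inequalities can be enumerated, each with the finite union of rational open intervals of $\theta$ on which it is imposed.

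If each finite part of the list has a solution, then the limit of these solutions in $\widehat K$ solves the whole list. Solvability of a finite part is decidable by Robinson's theorem. Enumerating the unsolvable finite parts, with the intervals on which they are imposed, enumerates the complement of $\Omega$.\qed

\end{document}
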